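# Optimal Network Design under Heterogeneous and Correlated Node Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nodes of a network differ in reliability and are exposed to common shocks. We study the connections model with both features, optimizing over all graphs. Suppose that the network is large, survival probabilities are ranked and bounded away from zero and one, and the link cost exceeds a natural threshold by a fixed factor. If the decay factor is at most $1/2$, every optimal network has a core consisting of the $O(\log n)$ most reliable nodes. Only boundedly many links avoid the core, and almost all other nodes form a few tiers ordered by reliability. The constant $1/2$ is sharp: above it, every core-periphery design with a small core can lose a fixed share of welfare. When failures are independent, or shocks scale all survival probabilities proportionally, an exactly optimal network can be computed in polynomial time. Without the margin on the link cost, the problem is NP-hard, even among complete multipartite networks.

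## 1. Introduction

A planner who commits to links in advance usually knows that some nodes are safer than others. Some banks are better capitalized, and some suppliers have better records. The planner also knows that a recession or a storm endangers many nodes at once. The design must therefore settle which nodes act as intermediaries and how much redundancy each of the others receives.

Lombardi, Ciardiello and Liu (2026), henceforth LCL, study the connections model of Jackson and Wolinsky (1996) when identical nodes fail independently. They locate the costs at which the complete, star, and empty networks are optimal. For intermediate costs they optimize within the complete multipartite class, and they examine this restriction analytically for up to six nodes. They leave heterogeneous and correlated failures open. In particular, they suggest that reliable nodes may become hubs, and they ask for a representation that keeps the heterogeneous problem tractable.

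We take up three questions. What do optimal networks look like when risks are unequal and correlated? How far does the answer extend? Can an optimal network be computed without restricting the class of designs?

**Contribution of the paper.** The results concern structure, its limits, and computation.

**Structure of optimal networks.** For decay $\delta\le1/2$ and links that are not too cheap, every large optimal network is a tiered core-periphery network (Theorem 1). The core consists of the most reliable nodes, and an explicit rule gives its size up to an additive constant.

**A sharp threshold.** For every $\delta>1/2$, a shock with two states can make all networks with a small core lose a constant fraction of the optimal welfare (Theorem 2).

**Exact design.** A simple rule comes within the cost of $O(\log^2 n)$ links of the unrestricted optimum (Theorem 3). Under proportional risks, which include independent heterogeneous failures, the unrestricted optimum is computable exactly in polynomial time (Theorem 4). At the cost threshold the problem is NP-hard (Theorem 5). Hence, unless P = NP, the algorithm of LCL has no polynomial extension to heterogeneous nodes that covers all costs.

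Section 2 discusses earlier work, and Section 3 sets out the model. Section 4 reformulates the problem and introduces a benchmark network. Sections 5 and 6 treat structure and computation, and Section 7 concludes. The proofs are in Appendix A.

## 2. Related Literature

The paper draws on three lines of work, concerning unreliable networks, heterogeneous agents, and robust topologies.

The closest paper is LCL, whose timing and objective we adopt. Bala and Goyal (2000) study unreliable links, Billand et al. (2016) study node failures in a non-cooperative model, and Dziubiński and Goyal (2013) study strategic attacks.

Heterogeneity in the connections model has been studied without failures. Heydari, Mosleh and Dalili (2015) obtain generalized stars under separable link costs. Olaizola and Valenciano (2021) show that nested split graphs are efficient when nodes have different values. Such graphs also arise in Belhaj, Bervoets and Deroïan (2016), and our benchmark network is one of them. Without failures, one hub puts all connected pairs within distance two. With failures, every further route has value, so these results do not carry over.

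Paul et al. (2006) and Peixoto and Bornholdt (2012) find that a small core protects well against random failure. They optimize percolation criteria over random-graph ensembles. Our results concern the exact maximizers of distance-based welfare among all graphs.

## 3. The Model

Write $[x]=\{1,\dots,x\}$ and $x\wedge y=\min\{x,y\}$. A *network* $g$ is a simple graph on $[n]$ with $|g|$ links. Node $i$ has neighborhood $N_i$ and degree $d_i$. Fix $\varepsilon\in(0,1/2)$.

**Assumption 1 (Failure).** A common shock $\omega$ is drawn from an arbitrary distribution. Given $\omega$, nodes survive independently with probabilities $p_i=p_i(\omega)$, where
$$1-\varepsilon\ge p_1\ge p_2\ge\dots\ge p_n\ge\varepsilon .$$

The *reliability* of node $i$ is $\bar p_i=\mathbb E[p_i]$. Equally reliable nodes have almost surely equal $p_i$, so they are interchangeable. Risks are *proportional* if $p_i(\omega)=\xi(\omega)\bar p_i$ for some random variable $\xi$. Independent failures correspond to $\xi\equiv1$.

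**Definition 1 (Welfare).** Let $S$ be the set of survivors and $d(i,j)$ the distance in the subgraph induced by $S$. For a decay factor $\delta\in(0,1)$ and a link cost $c>0$,
$$W(g)=2\,\mathbb E\Big[\sum_{\{i,j\}\subseteq S}\delta^{d(i,j)}\Big]-2c|g|,\qquad \delta^\infty=0 .$$
A network is *optimal* if it maximizes $W$ among all networks on $[n]$. The maximum is $W^*$.

**Assumption 2 (Costs).** $c\ge(1+\varepsilon)\,\delta(1-\delta)\,\mathbb E[p_1^2]$.

This says, with a margin, that no link pays for itself merely by shortening one distance from two to one. It holds whenever $c\ge\delta-\delta^2$, the range in which the star or the empty network is optimal without failures. For identical independent nodes, $\delta(1-\delta)p^2$ is the large-$n$ limit of LCL's threshold for optimality of the complete network.

## 4. The Optimization Problem and a Benchmark Network

### 4.1 Losses

Put
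$$\gamma=c/\delta^2,\qquad \kappa=(1-\delta)/\delta,\qquad \gamma_{ij}=\gamma-\kappa\,\mathbb E[p_ip_j],$$
allowing $i=j$. Under Assumption 2, $\varepsilon\gamma/2\le\gamma_{ij}\le\gamma$. For $A\subseteq[n]$, let
$$q_A=\prod_{h\in A}(1-p_h),\qquad Q(A)=\mathbb E[q_A],\qquad Q_{ij}(A)=\mathbb E[p_ip_jq_A].$$
We abbreviate $Q([x])$ to $Q(x)$ and $Q_{ij}([x])$ to $Q_{ij}(x)$. For $h\notin A$,
$$q_A\ge q_{[|A|]},\qquad \varepsilon q_A\le q_{A\cup\{h\}}\le(1-\varepsilon)q_A,\qquad \varepsilon^2Q(A)\le Q_{ij}(A)\le Q(A).\tag{1}$$

The *loss* of an unlinked pair is $L_{ij}=\mathbb E[\mathbf 1\{i,j\in S\}(1-\delta^{d(i,j)-2})]$. For a linked pair, set $L_{ij}=0$. Maximizing welfare is equivalent to minimizing
$$C(g):=\sum_{ij\in g}\gamma_{ij}+\sum_{i<j}L_{ij}=\sum_{i<j}\mathbb E[p_ip_j]-\frac{W(g)}{2\delta^2}.\tag{2}$$

**Lemma 1.** *For $ij\notin g$, let $U_{ij}=Q_{ij}(N_i)+Q_{ij}(N_j)-Q_{ij}(N_i\cup N_j)$. Then*
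$$Q_{ij}(d_i\wedge d_j)\le\max\{Q_{ij}(N_i),Q_{ij}(N_j)\}\le U_{ij}\le L_{ij}\le Q_{ij}(N_i\cap N_j).\tag{3}$$
*Moreover,*
$$U_{ij}\ge Q_{ij}(N_i)+\varepsilon Q_{ij}(N_j)\qquad\text{if }N_i\not\subseteq N_j,\tag{4}$$
$$L_{ij}\ge\tfrac12Q_{ij}(N_i\cap N_j)+\tfrac12U_{ij}\qquad\text{if }\delta\le\tfrac12.\tag{5}$$

### 4.2 The Stack of Stars

Suppose node $l$ serves a set $I$ as a backup hub, needed only when all earlier nodes fail. We assign this service the value
$$V_l(I)=\sum_{\{i,j\}\subseteq I}\mathbb E[p_ip_jp_l\,q_{[l-1]}]-\sum_{i\in I}\gamma_{il}.$$

**Definition 2 (Stack of stars).** Let $m_l$ be the smallest maximizer of $V_l([m])$ over $0\le m\le n$. The network $g^\star$ links each node $l$ to all other nodes of $[m_l]$.

For $R\subseteq[n]$ and a vector of *levels* $x\in\{0,\dots,n\}^R$, define
$$\Gamma_i(x_i)=\sum_{l\le x_i}\gamma_{il},\qquad \Psi_R(x)=\sum_{i\in R}\Gamma_i(x_i)+\sum_{\{i,j\}\subseteq R}Q_{ij}(x_i\wedge x_j).$$
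Write $\Psi=\Psi_{[n]}$ and $\Psi^*=\min\Psi$. Since $\gamma_{il}$ is nondecreasing in $l$, we have $\sum_{h\in A}\gamma_{ih}\ge\Gamma_i(|A|)$ for every $A$.

**Lemma 2.** *Under Assumptions 1 and 2,*
$$\Psi(x)=\sum_{i<j}\mathbb E[p_ip_j]-\sum_{l\ge1}V_l(\{i:x_i\ge l\}).\tag{6}$$
*Furthermore, $m_1\ge m_2\ge\cdots$ and $C(g^\star)\le\Psi^*$.*

For example, let half of the nodes survive with probability $0.9$ and half with probability $0.1$, independently, and let $c=\delta^2n/100$. For large $n$ we obtain $m_1=n$, $m_2=n/2$, and $m_3=0$. Everyone uses the first hub, and only the reliable half receives a backup.

## 5. Welfare Optimality among All Networks

### 5.1 The Core and the Tiers

Let $k$ be the least integer $x\ge0$ with
$$\delta^2\,n\,Q(x)\le c.\tag{7}$$
Here $Q(x)$ is the probability that the $x$ most reliable nodes all fail.

**Theorem 1.** *There are constants $n_0$ and $M$, depending only on $\varepsilon$, with the following property. Let $n\ge n_0$ and $\delta\le1/2$, and let Assumptions 1 and 2 hold. Then the nodes of every optimal network split into a core $K$ and a periphery such that:*

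*(i) $\big||K|-k\big|\le M$ and $|K|\le M\log n$. Every core node is at least as reliable as every peripheral node.*

*(ii) Every peripheral node is linked to all but at most $M$ core nodes.*

*(iii) At most $M$ links join two peripheral nodes. There are none if $c\ge M\delta^2$.*

*(iv) All but $Mn^{3/4}$ peripheral nodes belong to at most $M$ tiers. The members of a tier have the same neighborhood, contained in $K$. These neighborhoods are nested, and nodes in a tier with a larger neighborhood are at least as reliable.*

The main step compares a candidate network with a lottery over two hub networks. In the first, each peripheral node keeps its number of core links. In the second, it also receives one core link for each of its peripheral links. A peripheral link has two ends, so a fair lottery uses as many links on average as the candidate. By (5), it also does about as well on losses. The proof makes this comparison strict and precise enough to detect individual links.

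### 5.2 The Threshold for Decay

**Theorem 2.** *For every $\delta\in(1/2,1)$ there are $\varepsilon,z_0>0$ such that, for all large $n$, some instance with two shock states satisfies Assumptions 1 and 2 and has the following property. We have $W^*>0$, and every network in which some set of at most $z_0n$ nodes meets all links has welfare at most $(1-z_0)W^*$.*

In Theorem 1, by contrast, $O(\log n)$ nodes meet all links. The example uses fragile nodes that tend to survive together. Two such nodes can use different hubs and back each other up through one shared link.

## 6. Computing Optimal Networks

### 6.1 A Simple Rule

**Theorem 3.** *Under the hypotheses of Theorem 1, with $M$ enlarged if necessary,*
$$W^*-W(g^\star)\le Mc\,(k+1)^2 .$$
*If the shock has $s$ states, $g^\star$ can be computed in $O(sn\log n)$ arithmetic operations.*

For comparison, an optimal network has about $kn$ links when $k$ is large.

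### 6.2 An Exact Algorithm

**Theorem 4.** *Fix $\varepsilon$. Let $\delta\le1/2$, let Assumptions 1 and 2 hold, and let risks be proportional.*

*(i) If $n\ge n_0$, then in every optimal network the following holds after at most $M$ peripheral nodes are set aside. Peripheral nodes of equal degree have equal neighborhoods, and peripheral nodes of larger degree are at least as reliable.*

*(ii) For rational data and a finite list of shock states, an optimal network can be computed in polynomial time.*

A bounded number of cutoffs in the reliability ranking thus plays the role that integer partitions play in LCL.

### 6.3 Hardness at the Cost Threshold

**Theorem 5.** *Fix a rational $\delta\in(0,1)$. Finding an optimal network is NP-hard for independent failures with $p_i\in[1/2,2/3]$ and $c>\delta(1-\delta)p_1^2$. So is finding a best complete multipartite network.*

The factor $1+\varepsilon$ in Assumption 2 therefore cannot be removed from Theorem 4(ii), unless P = NP.

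## 7. Concluding Remarks

When benefits decay quickly enough, a planner should concentrate intermediation on a few reliable nodes and give more backups to the nodes most likely to survive. The size of the core depends on the probability that its members fail together. Three limitations remain.

*Small networks.* The constants $n_0$ and $M$ from our proof are large, and the exponent of the exact algorithm depends on $\varepsilon$.

*Cheap links.* We do not describe optimal networks when Assumption 2 fails. Theorem 5 limits what an exact algorithm could achieve there.

*Other dependence structures.* Theorem 2 uses non-proportional risks, so under proportional risks the structure may persist beyond $\delta=1/2$. We also do not know whether exact optimization is polynomial for non-proportional risks.

## Appendix A. Proofs

### Proofs for Section 4

**Proof of Lemma 1.** For $2\le d\le\infty$,
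$$(1-\delta)\mathbf 1\{d\ge3\}+\delta\mathbf 1\{d=\infty\}\le1-\delta^{d-2}\le\mathbf 1\{d\ge3\}.$$
The event that $i,j$ survive and $d(i,j)\ge3$ has probability $Q_{ij}(N_i\cap N_j)$. It contains the event that $i,j$ survive and one of them is isolated, which has probability $U_{ij}$. Together with (1), this gives (3) and (5). If $N_i\not\subseteq N_j$, then $q_{N_i\cup N_j}\le(1-\varepsilon)q_{N_j}$, which gives (4). ∎

**Proof of Lemma 2.** Identity (6) follows from $q_{[x]}=1-\sum_{l\le x}p_lq_{[l-1]}$. The ranking gives $V_l(I)\le V_l([|I|])$, so $[m_l]$ maximizes $V_l$.

The difference $V_l([m])-V_{l+1}([m])$ is nondecreasing in $m$. If $m_{l+1}>m_l$, then $V_{l+1}([m_{l+1}])>V_{l+1}([m_l])$, and hence $V_l([m_{l+1}])>V_l([m_l])$, a contradiction. The sets $[m_l]$ are therefore nested, and $x_i=\#\{l:i\le m_l\}$ minimizes $\Psi$.

The links of $g^\star$ join each $i$ to $[x_i]\setminus\{i\}$. If $i,j$ are unlinked, neither lies in $[x_i\wedge x_j]$, so this set consists of common neighbors. Now (3) and $\gamma_{il}\ge0$ give $C(g^\star)\le\Psi(x)$. ∎

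### Proofs for Section 5

**Proof of Theorem 1.** Implied constants depend only on $\varepsilon$, and $o(\cdot)$ is uniform over the instances allowed by the theorem. We have $\kappa\ge1$ and $\gamma\ge\varepsilon^2$, so $k=O(\log n)$. Let $g$ be optimal.

At most $n|g|/2$ pairs are connected in $g$, so $C(g)\ge C(\emptyset)+|g|(\varepsilon\gamma-n)/2$. This is a crude form of the benefit-per-link bound of LCL. If $\gamma>n/\varepsilon$, then $g$ is empty, $k=0$, and the theorem holds with $K=\emptyset$.

Assume from now on that $\lambda:=\gamma/n\le1/\varepsilon$. Then (1) and (7) give $\varepsilon\lambda\le Q(k)\le\lambda$. Choose an integer $B$ with $(1-\varepsilon)^B\le\varepsilon^4/64$, and put
$$\rho=\tfrac12\varepsilon^{2B+3},\qquad \sigma=\tfrac14\rho\varepsilon,\qquad T=2B+1+\frac{32}{\varepsilon},\qquad \eta=\min\Big\{\frac1{8T},\ \sigma\varepsilon^{B}\Big\}.$$
Let $k_-=\max\{0,k-B\}$, $k_+=k+B$, $\overline Q=Q(k_-)$ and $\underline Q=Q(k_+)$. Both $\overline Q$ and $\underline Q$ are of order $\lambda$. By (1),
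$$n\overline Q\le\varepsilon^{-B}\gamma,\qquad 2n\underline Q\le\frac{\varepsilon\gamma}8,\qquad \rho\overline Q\le\frac{\varepsilon^3}2\underline Q,\qquad \underline Q\le\frac{\varepsilon^3}8\overline Q.\tag{8}$$
If $k_->0$, we also have $n\overline Q\ge64\varepsilon^{-3}\gamma$.

Define $K=\{i:d_i>\eta n\}$ and $R=[n]\setminus K$. By Lemma 2,
$$\varepsilon\gamma|g|/2\le C(g)\le\Psi(k,\dots,k)\le\gamma n(k+1),$$
so $|K|=O(k+1)$.

*Step 1: a strict comparison with two level vectors.* For $i\in R$, let $h_i=|N_i\cap K|$ and $t_i=|N_i\cap R|$. Let $a_i$ and $b_i$ be the points of the interval $[k_-,k_+]$ nearest to $h_i$ and $d_i$, respectively. Put
$$s_i=(k_--h_i)_+,\qquad e_i=(d_i-k_+)_+,\qquad r_i=s_i+(b_i-a_i)+e_i .$$
Then $t_i\le r_i$. Call $i$ *regular* if $r_i=0$, that is, if $N_i\subseteq K$ and $k_-\le d_i\le k_+$. Let $F$ be the set of the other nodes of $R$, and let $r=\sum_ir_i\ge|F|$.

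Define
$$\beta_i=\sum_{h\in N_i\cap K}\gamma_{ih}+\tfrac12\sum_{j\in N_i\cap R}\gamma_{ij},\qquad \widehat\Gamma_i=(\tfrac12+\rho)\Gamma_i(a_i)+(\tfrac12-\rho)\Gamma_i(b_i),$$
$$\widehat Q_{ij}=(\tfrac12+\rho)Q_{ij}(a_i\wedge a_j)+(\tfrac12-\rho)Q_{ij}(b_i\wedge b_j).$$
We claim that
$$\sum_{i\in F}(\beta_i-\widehat\Gamma_i)+\sum_{\substack{\{i,j\}\subseteq R\\ \{i,j\}\cap F\ne\emptyset}}(L_{ij}-\widehat Q_{ij})\ \ge\ \sigma\gamma r.\tag{9}$$

For the links, $\beta_i\ge\frac12\Gamma_i(h_i)+\frac12\Gamma_i(d_i)$, and the increments of $\Gamma_i$ lie in $[\varepsilon\gamma/2,\gamma]$. Hence
$$\beta_i-\widehat\Gamma_i\ge\gamma\Big[\frac\varepsilon4e_i+\frac{\rho\varepsilon}2(b_i-a_i)-s_i\Big].\tag{10}$$

For the pairs, (8) gives
$$\widehat Q_{ij}\le\tfrac12Q_{ij}(a_i\wedge a_j)+\tfrac12Q_{ij}(b_i\wedge b_j)+\tfrac12\varepsilon^3\underline Q.\tag{11}$$
Moving a level $x$ to the nearest point of $[k_-,k_+]$ raises $Q_{ij}(x)$ by at most $\underline Q$, and does not raise it if $x\le k_+$. Call a pair *clean* if it is unlinked and has no common neighbor in $R$. A clean pair satisfies $Q_{ij}(N_i\cap N_j)\ge Q_{ij}(h_i\wedge h_j)$. There are three cases.

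(a) *The pair is clean and $e_i=e_j=0$.* We show $L_{ij}\ge\widehat Q_{ij}$. If the neighborhoods are nested, say $N_j\subseteq N_i$, then $N_j\subseteq K$. Hence $h_i\wedge h_j=d_i\wedge d_j$, and (3) suffices. Otherwise (4) gives $U_{ij}\ge Q_{ij}(d_i\wedge d_j)+\varepsilon^3\underline Q$, and we apply (5) and (11).

(b) *The pair is clean and, say, $e_i>0$.* By (5) and (11), $L_{ij}-\widehat Q_{ij}\ge-2\underline Q$. Charge this deficit to $i$. By (8), the total charged to $i$ in this way is at most $\varepsilon\gamma e_i/8$.

(c) *The pair is not clean.* Then $L_{ij}-\widehat Q_{ij}\ge-\overline Q$. Charge this to either end. Node $i$ lies in at most $t_i\eta n$ such pairs, so it is charged at most $\eta\varepsilon^{-B}\gamma t_i\le\sigma\gamma r_i$.

It remains to offset the term $-s_i$ in (10). Suppose $s_i>0$, so that $k_->0$.

If $t_i>Ts_i$, then $e_i\ge t_i-s_i-2B\ge32s_i/\varepsilon$. Thus $\varepsilon e_i/16\ge2s_i$.

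If $t_i\le Ts_i$, then $\sum_{j\ne i}|N_i\cap N_j\cap R|\le t_i\eta n\le s_in/8$. For large $n$, at least $n/2$ nodes $j\in R$ are therefore unlinked to $i$ and share at most $s_i/2$ neighbors in $R$ with it. For these nodes $|N_i\cap N_j|\le k_--s_i/2$, so (1) gives
$$Q_{ij}(N_i\cap N_j)\ge Q_{ij}(k_-)+\tfrac12\varepsilon^3s_i\overline Q .$$
By (5), (11) and (8),
$$L_{ij}-\widehat Q_{ij}\ge\tfrac14\varepsilon^3s_i\overline Q-\underline Q\ge\tfrac18\varepsilon^3s_i\overline Q .$$
Credit half of the surplus of each such pair to $i$, so that no surplus is used twice. Node $i$ receives at least $\varepsilon^3s_in\overline Q/32\ge2\gamma s_i$.

In all cases, (10) together with the charges and credits leaves node $i$ with at least
$$\gamma\Big[\frac\varepsilon{16}e_i+\frac{\rho\varepsilon}2(b_i-a_i)+s_i-\sigma r_i\Big]\ge\sigma\gamma r_i .$$
This proves (9).

*Step 2: the tiers.* For regular nodes $a_i=b_i=d_i$. Put
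$$Z=\sum_{i\in R\setminus F}\big(\beta_i-\Gamma_i(d_i)\big)+\sum_{\{i,j\}\subseteq R\setminus F}\big(L_{ij}-Q_{ij}(d_i\wedge d_j)\big).$$
Every term of $Z$ is nonnegative. Discard from (2) the links inside $K$ and the losses of pairs meeting $K$. By (9),
$$C(g)\ge(\tfrac12+\rho)\Psi_R(a)+(\tfrac12-\rho)\Psi_R(b)+\sigma\gamma r+Z .$$
Extending $a$ or $b$ to $K$ by the level $k$ adds at most $|K|(k\gamma+n\overline Q)=O(\gamma(k+1)^2)$ to $\Psi_R$. Therefore
$$\big(\Psi^*-C(g)\big)+\sigma\gamma r+Z=O\big(\gamma(k+1)^2\big).\tag{12}$$
All three terms are nonnegative, the first by Lemma 2. In particular $|F|=O(\log^2n)$.

Group the regular nodes into classes with equal neighborhoods. Call a class a *tier* if it has at least $n^{3/4}$ members. By (3) and (4), each regular pair with incomparable neighborhoods contributes at least $\varepsilon^3\underline Q$ to $Z$. There are thus $O(n\log^2n)$ such pairs. It follows that the neighborhoods of the tiers are nested, and there are at most $2B+1$ tiers.

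If $N$ regular nodes of one degree lie outside the tiers, they form at least $N(N-n^{3/4})/2$ incomparable pairs. Hence $N\le2n^{3/4}$, and only $O(n^{3/4})$ nodes lie outside the tiers.

Each core node now has at least $\eta n/2$ neighbors in the tiers. So some tier $D$ has neighborhood $K$, and
$$k_-\le|K|\le k_+,\qquad |D|\ge\eta n/2 .$$
The bound on $|D|$ is clear if $D$ is the only tier. Otherwise, consider a core node outside the second largest tier neighborhood.

We will repeatedly use the following *relay property*. Suppose that $X\subseteq R$ has no links to $R\setminus X$, and that some node of $D\setminus X$ survives. Then deleting $X$ changes no distance between survivors outside $X$. Indeed, each passage of a path through $X$ starts and ends in $K$, has length at least two, and can be rerouted through that node. If $X$ contains at most two nodes of $D$, such a survivor exists with probability $1-e^{-\Omega(n)}$ given any $\omega$.

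*Step 3: the existing hubs are almost the best ones.* The tier neighborhoods cut $K$ into successive layers. List $K$ layer by layer, in increasing order of index within each layer. Let $P_x$ be the first $x$ nodes of this list, so that every tier neighborhood is some $P_x$. We claim that, for $k_-\le x\le|K|$ and all $i$,
$$0\le Q(P_x)-Q(x)=o(\lambda),\qquad \sum_{h\in P_x}\gamma_{ih}\le\Gamma_i(x)+o(\gamma).\tag{13}$$

Take $h\in P_x\setminus[x]$ and $y\in[x]\setminus P_x$. Then $y<h$, and the smallest tier neighborhood $A$ containing $h$ does not contain $y$. Compare $A$ with the set obtained by replacing $h$ with $y$. Each pair in that tier contributes at least $\varepsilon^2\mathbb E[(p_y-p_h)q_K]$ to $Z$, and each member contributes at least $\kappa\varepsilon^2\mathbb E[p_y-p_h]$. By (12),
$$\mathbb E[(p_y-p_h)q_K]=O(\lambda n^{-1/2}\log^2n),\qquad \kappa\,\mathbb E[p_y-p_h]=O(\gamma n^{-3/4}\log^2n).$$

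Now turn $P_x$ into $[x]$ by $O(\log n)$ such replacements. The failure product never increases along the way, and it starts at $q_{P_x}\le\varepsilon^{-2B}q_K$. Each replacement therefore lowers it by $O((p_y-p_h)q_K)$. Each also lowers the sum of the $\gamma_{ih}$ by at most $\kappa\,\mathbb E[p_y-p_h]$. Summing proves (13).

In particular, $Q_{ij}(P_x)\le Q_{ij}(x)+o(\lambda)$, and $Q(A)=O(\lambda)$ whenever $A$ omits only $O(1)$ core nodes.

*Step 4: boundedly many nodes are irregular.* Suppose $F\ne\emptyset$. Let $J\ge0$ be the least integer with $2B(1-\varepsilon)^J\le\sigma\gamma/2$. Then $J=O(1)$, and $J=0$ if $\gamma\ge4B/\sigma$. If $J>0$, then $\gamma$ is bounded and $k\to\infty$. So $J\le k_-$ for large $n$.

For $x\in\{a,b\}$, construct $g^x$ from $g$ as follows:

- Delete all links meeting $F$.
- Link each $i\in F$ to $P_{x_i\wedge|K|}$.
- Link each node of $K\setminus P_{k_-}$ to $P_J$.

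We bound the affected terms of $C(g^x)$. The new links inside $K$ cost at most $2BJ\gamma$. By the relay property with $X=F$, the total loss of pairs disjoint from $F$ rises by $o(\gamma)$. For each $i\in F$, (3) and (13) give the following bounds:

- Its links cost at most $\Gamma_i(x_i)+o(\gamma)$.
- Its loss with a tier node $j$ is at most $Q_{ij}(x_i\wedge x_j)+o(\lambda)$.
- Its loss with each of the $O(n^{3/4})$ other nodes of $R$ is $O(\lambda)$.
- It is unlinked to at most $2B$ core nodes, and its loss with each is at most $(1-\varepsilon)^J$.

In $g$, the links meeting $F$ cost exactly $\sum_{i\in F}\beta_i$. Optimality and (9) now yield
$$0\le(\tfrac12+\rho)C(g^a)+(\tfrac12-\rho)C(g^b)-C(g)\le-\sigma\gamma r+2BJ\gamma+\big(\tfrac12\sigma+o(1)\big)\gamma|F| .$$
Since $|F|\le r$, we obtain $r\le5BJ/\sigma$ for large $n$.

Each $i\in R$ misses at most $2B+r$ core nodes, and at most $r/2$ links lie inside $R$. This proves (ii) and (iii).

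*Step 5: sorting by reliability.* Fix two nodes $i,j$. Let $\Lambda_\omega(i)$ be the expectation of $\sum_{\{u,v\}\subseteq S}\delta^{d(u,v)-2}$, conditional on $\omega$, on the survival of $i$, and on the failure of $j$. Define $\Lambda_\omega(j)$ symmetrically, and let $\Lambda^0_\omega$ be the value when both fail. Exchanging the positions of $i$ and $j$ changes $W/(2\delta^2)$ by exactly
$$\mathbb E\big[(p_j-p_i)(\Lambda_\omega(i)-\Lambda_\omega(j))\big].\tag{14}$$
Thus, if $\Lambda_\omega(i)>\Lambda_\omega(j)$ for all $\omega$, then $i$ is at least as reliable as $j$. This applies to regular nodes with $N_j\subsetneq N_i$, which completes (iv).

To complete (i), take $h\in K$ and $y\in R$, and fix $\omega$. We show $\Lambda_\omega(h)>\Lambda_\omega(y)$. Let $\Pi=\sum_{j\ne h,y}p_j$.

The pairs containing $y$ contribute at most $\Pi+\kappa d_y$ to $\Lambda_\omega(y)$, where $d_y=O(\log n)$. By the relay property with $X=F\cup\{y\}$, the survival of $y$ adds $o(1)$ in total to the other pairs disjoint from $F$. A pair in $R$ that meets $F$ gains $O(q_K)$, by (ii). Only $O(1)$ pairs between $F$ and $K$ are unlinked. Hence
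$$\Lambda_\omega(y)-\Lambda^0_\omega\le\Pi+O(\kappa\log n+nq_K).$$

The survival of $h$ adds at least $\varepsilon^2q_K$ to every pair in $D\setminus\{y\}$. Put $\nu_j=|N_h\cap N_j|$ and $\Sigma=\sum_{j\in R\setminus N_h}(1-\varepsilon)^{\nu_j}$. Counting also the pairs containing $h$, we get
$$\Lambda_\omega(h)-\Lambda^0_\omega\ge\Pi+\kappa\varepsilon(\eta n-1)-|K|-2\Sigma+\Omega(n^2q_K).$$
It suffices to show that $\Sigma=o(n+n^2q_K)$. This is immediate if $q_K\ge n^{-1/2}$.

Otherwise $\varepsilon^{|K|}<n^{-1/2}$. Write $1-\varepsilon=\varepsilon^\alpha$ with $0<\alpha<1$. Then $\lambda=O((1-\varepsilon)^{|K|})=O(n^{-\alpha/2})$. Linking $h$ to all other core nodes would cost at most $\gamma|K|$, raise no loss, and leave $L_{hj}=O(\lambda)$ for every $j\in R$. By optimality, $\sum_{j\in R}L_{hj}=O(\gamma\log n)$ in $g$.

By (5), $L_{hj}\ge\frac12\varepsilon^{2+\nu_j}$ for $j\in R\setminus N_h$. Concavity of $t\mapsto t^\alpha$ gives
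$$\frac\Sigma n\le\Big(\frac1n\sum_{j\in R\setminus N_h}\varepsilon^{\nu_j}\Big)^{\alpha}=O\big((\lambda\log n)^\alpha\big)=o(1).$$
This proves (i). ∎

**Proof of Theorem 2.** Put $p=1-\varepsilon$ and $q=\varepsilon$. *Sturdy* nodes survive with probability $p$ in both states. *Fragile* nodes survive with probability $p$ in a state of probability $1/3$, and with probability $q$ in the other state. The first two moments of their survival probability are
$$\mu_1=(p+2q)/3,\qquad \mu_2=(p^2+2q^2)/3 .$$
Choose $\varepsilon$ so small that $\delta\mu_2>\mu_1/2$ and $q<\mu_1<p/2$. Take $2\lfloor zn/2\rfloor$ fragile nodes, with $z>0$ small, and set $\gamma=\mu_1p^2qn$. Assumption 2 holds for large $n$. Below, constants may depend on $\delta$ and $\varepsilon$, but not on $z$.

For $l\ge3$, we have $V_l(I)\le|I|(np^3q^2/2-\gamma+\kappa)\le0$. For $l\in\{1,2\}$ and a set $I$ of $un$ sturdy and $vn$ fragile nodes,
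$$\frac{V_l(I)}{n^2}=\tfrac12pq^{l-1}\big(p^2u^2+2p\mu_1uv+\mu_2v^2\big)-\mu_1p^2q(u+v)+o(1).$$
The main term is convex, so it is maximized at a corner of $[0,1-z]\times[0,z]$. Since $\mu_1<p/2$, that corner has $u=1-z$ when $z$ is small. Raising $v$ from $0$ to $z$ then increases the main term for $l=1$, and changes it by $O(z^2)$ for $l=2$. Let $x^0$ equal $2$ on sturdy nodes and $1$ on fragile nodes. By (6),
$$\Psi(x^0)\le\Psi^*+O(z^2n^2)+o(n^2).$$

Construct $g'$ by linking every other sturdy node to nodes $1$ and $2$ and arranging the fragile nodes in linked couples. In each couple, link one member to node $1$ and the other to node $2$. Relative to $\Psi(x^0)$, the extra links cost $\gamma zn/2+O(n)$.

Consider a fragile node $i$ and a sturdy node $j\ge3$. They are at distance three if the hub of $i$ fails while $i$, its partner, the other hub, and $j$ survive. Hence $L_{ij}\le Q_{ij}(1)-\delta\mu_2p^2q$. Pairs of fragile nodes contribute $O(z^2n^2)$, and pairs containing a hub contribute $O(n)$. Therefore
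$$C(g')\le\Psi^*-zn^2p^2q\,(\delta\mu_2-\mu_1/2)+O(z^2n^2)+o(n^2).$$
For a small fixed $z$ and large $n$, this gives $C(g')\le\Psi^*-z_1n^2$ with $z_1>0$.

Now suppose a set $Y$ meets all links of a network $g$, and put $R=[n]\setminus Y$. By (3), $C(g)\ge\Psi_R((d_i)_{i\in R})$. Extending this vector by zeros gives $C(g)\ge\Psi^*-n|Y|$. If $|Y|\le z_1n/2$, then $W^*-W(g)\ge\delta^2z_1n^2$. Taking $g=\emptyset$ shows that $W^*>0$. Since $W^*\le n^2$, the theorem holds with $z_0=\delta^2z_1/2$. ∎

### Proofs for Section 6

The next two proofs use the notation of the proof of Theorem 1. If $\gamma>n/\varepsilon$, the empty network is the unique optimum, and $C(g^\star)\le\Psi(0)=C(\emptyset)$. Both theorems are then immediate, so we assume $\gamma\le n/\varepsilon$.

**Proof of Theorem 3.** By Lemma 2 and (12), $C(g^\star)-C(g)=O(\gamma(k+1)^2)$. Multiplying by $2\delta^2$ gives the welfare bound.

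For $l>k_+$, (8) gives $V_l(I)\le|I|(n\underline Q-\varepsilon\gamma)/2\le0$, so $m_l=0$. For each of the remaining $O(\log n)$ values of $l$, running sums give all the numbers $V_l([m])$ in $O(sn)$ operations. ∎

**Proof of Theorem 4.** (i) Set $F$ aside and fix regular nodes $i,j$. We let one copy the neighborhood of the other, as in Zykov's (1949) symmetrization.

For $A\subseteq K$, attach a new node $v$ with neighborhood $A$ to $g-\{i,j\}$, and let $v$ survive surely. Define
$$\Phi(A)=\mathbb E\Big[\xi\sum_{u\in S\setminus\{i,j\}}\delta^{d(v,u)-2}\Big].$$
Suppose $i$ and $j$ are given neighborhoods $A,A'\subseteq K$. The relay property, applied to $\{i\}$, $\{j\}$ and $\{i,j\}$, gives
$$\frac W{2\delta^2}=\text{const}+\bar p_i\Phi(A)+\bar p_j\Phi(A')-\gamma(|A|+|A'|)-L_{ij}+o(n^{-2}).$$
If $j$ copies $N_i$, the loss of the pair becomes $Q_{ij}(N_i)$. Optimality of $g$ therefore implies
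$$\bar p_j\big(\Phi(N_j)-\Phi(N_i)\big)\ge\gamma(d_j-d_i)+L_{ij}-Q_{ij}(N_i)-o(n^{-2}).\tag{15}$$

Suppose $d_i=d_j$ and $N_i\ne N_j$. By (3) and (4), the right side is at least $\varepsilon^3\underline Q-o(n^{-2})$, which is positive because $\underline Q=\Omega(1/n)$. Thus $\Phi(N_j)>\Phi(N_i)$. Symmetry gives the reverse inequality, a contradiction.

Suppose $d_i<d_j$. Then (3) and (15) give $\Phi(N_j)-\Phi(N_i)\ge\gamma/2$. By proportionality and the relay property, (14) equals
$$(\bar p_i-\bar p_j)\big(\Phi(N_j)-\Phi(N_i)+o(1)\big).$$
This cannot be positive, so $\bar p_i\le\bar p_j$.

(ii) For $n<n_0$, use exhaustive search. For larger $n$, call a core node *full* if it is linked to all of $R$. By part (i) and Theorem 1(ii), only $O(1)$ core nodes are not full.

We claim that no link joins two full nodes $h,h'$. Delete such a link, and suppose that $h$, $h'$ and some node of $D$ survive. Distances within $R$ and within $K$ are still at most two, and distances between $K$ and $R$ are at most three. So any other pair whose distance increased would be a core-periphery pair previously joined by a two-step path using $hh'$. Its core end would be $h$ or $h'$, but these nodes are linked to all of $R$. The deletion therefore lowers $C$ by $\gamma_{hh'}-o(1)>0$, which proves the claim.

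After permuting equally reliable nodes, an optimal network is thus described by:

- a core $K=[|K|]$ of size $O(\log n)$;
- a set $F$ of $O(1)$ nodes and the links inside it;
- a division of the remaining nodes into at most $2B+1$ consecutive groups;
- a set of core neighbors for each group, each node of $F$, and each of $O(1)$ selected core nodes.

Since $2^{|K|}=n^{O(1)}$, there are polynomially many descriptions.

The welfare of each can be evaluated exactly in polynomial time. The distance between two survivors depends only on which nodes of $K\cup F$ survive and on which groups contain another survivor. There are polynomially many such events, and their probabilities are explicit in each shock state. The best description gives an optimal network. ∎

**Proof of Theorem 5.** The following problem is NP-complete (Garey and Johnson, 1979, problem SP12): given positive integers $z_1\ge\dots\ge z_n$ with $n=2m\ge4$, decide whether they split into two sets of $m$ numbers with equal sums. Put
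$$\tau=m2^{-m},\qquad c=\tfrac14\delta(1-\delta)+\tfrac14\delta^2\tau .$$

First let every $p_i$ equal $1/2$, so that $\gamma_{ij}=\tau/4$. By (3),
$$8C(g)\ge\sum_if(d_i),\qquad f(d)=\tau d+(n-1-d)2^{-d},$$
with equality for the complete bipartite graph $K_{m,m}$.

The increments $f(d+1)-f(d)=\tau-(n-d)2^{-d-1}$ increase with $d$. They equal $-2^{-m}$ at $d=m-1$ and are at least $2^{-m}$ at $d=m$. A network that is not $m$-regular therefore has $C(g)\ge C(K_{m,m})+2^{-m-3}$.

In an $m$-regular network, an unlinked pair with different neighborhoods has $U_{ij}\ge\frac14(2^{-m}+2^{-m-1})$, which gives the same gap. If no such pair exists, the network is complete multipartite with cells of size $m$, so it is $K_{m,m}$. Thus the copies of $K_{m,m}$ beat all other networks by at least $2^{-m-3}$ in $W/(2\delta^2)$.

Now put
$$H=\sum_iz_i,\qquad \zeta=\frac{\delta(1-\delta)2^{-m}}{100\,n^2H^3},\qquad p_i=\tfrac12+\zeta z_i .$$
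These data have polynomial length and satisfy the conditions of the theorem. Each survival set has probability $2^{-n}\prod_i(1\pm2\zeta z_i)$, and its normalized benefit $\sum\delta^{d(u,v)-2}$ is at most $n^2/\delta$. In the expansion of $W/(2\delta^2)$ in powers of $\zeta$, the terms of degree at least $j\ge1$ therefore have total absolute value at most
$$2(n^2/\delta)(2\zeta H)^j.\tag{16}$$
For $j=1$, twice this bound is less than $2^{-m-3}$. Every optimal network is thus still a copy of $K_{m,m}$.

For the copy with sides $X$ and $Y$, the normalized expected benefit is
$$\delta^{-1}\sum_{i\in X,\,j\in Y}p_ip_j+(1-q_Y)\sum_{\{i,j\}\subseteq X}p_ip_j+(1-q_X)\sum_{\{i,j\}\subseteq Y}p_ip_j .$$
By symmetry, its terms of degree zero and one in $\zeta$ do not depend on $(X,Y)$. At $p_i\equiv1/2$, its mixed second derivatives take one value, at least $1/\delta$, on pairs from opposite sides. They take another value, at most $1$, on pairs from the same side. Up to a constant, the term of degree two is therefore
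$$\kappa'\zeta^2\Big(\sum_{i\in X}z_i\Big)\Big(\sum_{j\in Y}z_j\Big),$$
where $\kappa'\ge\kappa$ does not depend on $(X,Y)$.

The product of the two sums is an integer, and for $j=3$ twice the bound (16) is less than $\kappa\zeta^2$. Every optimal network thus maximizes this product. Its sides have equal sums exactly when the partition instance has a solution. Since these networks are complete multipartite, both claims follow. ∎

## References

Bala, V. and Goyal, S. (2000). A strategic analysis of network reliability. *Review of Economic Design* 5, 205–228.

Belhaj, M., Bervoets, S. and Deroïan, F. (2016). Efficient networks in games with local complementarities. *Theoretical Economics* 11, 357–380.

Billand, P., Bravard, C., Iyengar, S. S., Kumar, R. and Sarangi, S. (2016). Network connectivity under node failure. *Economics Letters* 149, 164–167.

Dziubiński, M. and Goyal, S. (2013). Network design and defence. *Games and Economic Behavior* 79, 30–43.

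Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

Heydari, B., Mosleh, M. and Dalili, K. (2015). Efficient network structures with separable heterogeneous connection costs. arXiv:1504.06634.

Jackson, M. O. and Wolinsky, A. (1996). A strategic model of social and economic networks. *Journal of Economic Theory* 71, 44–74.

Lombardi, M., Ciardiello, F. and Liu, E. (2026). Optimal network design under node failures. arXiv:2611.21856.

Olaizola, N. and Valenciano, F. (2021). Efficiency and stability in the connections model with heterogeneous nodes. MPRA Paper 107797.

Paul, G., Sreenivasan, S., Havlin, S. and Stanley, H. E. (2006). Optimization of network robustness to random breakdowns. *Physica A* 370, 854–862.

Peixoto, T. P. and Bornholdt, S. (2012). Evolution of robust network topologies: Emergence of central backbones. *Physical Review Letters* 109, 118703.

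Zykov, A. A. (1949). On some properties of linear complexes. *Matematicheskii Sbornik* 24(66), 163–188.
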